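\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\mathbf{l}^2}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sign}{\operatorname{sign}}

\title{Global bifurcation of homoclinic trajectories\\ by the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Pejsachowicz and Skiba on
unbounded branches of homoclinic trajectories of discrete, asymptotically
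hyperbolic systems parametrized by a circle. The contraction principle
reduces the problem to $d$ equations in $d$ unknowns, where $d$ is the
dimension of the state space, and the Brouwer degree applies to these.
\end{abstract}

\section{Introduction}

In \cite{PS-local} Pejsachowicz and Skiba found that a loop of discrete
nonautonomous systems has small homoclinic trajectories when exactly one of
its two asymptotic stable bundles is orientable. In \cite{PS}, under further
hypotheses, they obtained a connected branch of such trajectories which joins
the stationary solutions to infinity. Their proof regards homoclinics as zeros
of a map on a sequence space. It shows that this map is $C^1$, Fredholm and
proper, computes the index bundle of its linearization in $KO(S^1)$, converts
the result into a parity, and uses the sign changes of the base point degree
of \cite{PR}.

Here we prove the theorem of \cite{PS}, with the same hypotheses and
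conclusions, without any of these steps. After a cut-off at large times, we
consider the sequences which obey the difference equation at all times but
one. They form a copy of a vector bundle $V$ of rank $d$ over the circle, and
homoclinics are the zeros of the jump $\varphi\colon V\to\R^d$ at the
exceptional time. The topological hypothesis says that $V$ is not orientable.
So the Brouwer degree of an isolated compact set of zeros of $\varphi$ equals
its own negative after one turn around the circle. For a set containing the
stationary solutions this is absurd, since the degree is $\pm1$. The same
parametrization supplies the compactness that we need.

The closest later results are the global continuation theorem of P\"otzsche
and Skiba \cite{PoS} for difference equations and the global bifurcation
theorems of Longo, P\"otzsche and Skiba \cite{LPS} for Carath\'eodory
equations. Both allow more general linear parts, and both rest on the degree
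for Fredholm maps. In \cite{LPS,PoS-Evans} the parity is computed from a
finite determinant, the Evans function. The Jacobian of $\varphi$ along the
zero section is a determinant of that kind, but we apply the degree to
$\varphi$ itself and so have no need of the parity. For developments of the
index bundle approach see \cite{SW,SSW}.

The ingredients of our proof are classical. The construction of decaying
half-trajectories by inverting a map on a sequence space is the method of
Perron and Irwin for the stable manifold theorem \cite{Ir,AM}. Trajectories
with jumps are familiar from Lin's method \cite{Lin}. The translation argument
in Section 4 is a reduced form of the one in \cite{PS}, which follows
\cite{SS}. The combination of a degree with a separation lemma goes back to
Rabinowitz \cite{Ra}.

Section 2 states the theorem. Section 3 constructs $\varphi$, and Section 4
shows that closed bounded sets of homoclinics are compact. Section 5 completes
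the proof. In Section 6 we compute $\varphi$ in an example.

\section{The main theorem}

We write $|\cdot|$ for the Euclidean norm and for the associated norm of
matrices. The Hilbert space of square summable sequences $\xx=(x_n)_{n\in\Z}$
in $\R^d$ is denoted by $\lc$, and its norm by $\|\cdot\|$.

Let $f_n\colon S^1\times\R^d\to\R^d$, $n\in\Z$, be $C^1$-maps with
$f_n(\la,0)=0$, and put $a_n(\la)=D_xf_n(\la,0)$. As in \cite{PS}, the set of
\emph{homoclinic solutions} is
\[
\cS=\{(\la,\xx)\in S^1\times\lc\mid x_{n+1}=f_n(\la,x_n)
\text{ for all }n\in\Z\}.
\]
It is closed in $S^1\times\lc$ and contains the \emph{trivial branch}
$\cT_0=S^1\times\{\oo\}$. The hypotheses are the following.

\begin{enumerate}
\item[$(A1)$] For each $R>0$, the families $\{D_xf_n\}_{n\in\Z}$ and
$\{D_\la f_n\}_{n\in\Z}$ are uniformly equicontinuous on
$S^1\times\{|x|\le R\}$.

\item[$(A2)$] As $n\to\pm\infty$, $a_n(\la)$ converges uniformly in $\la$ to a
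matrix $a^\pm(\la)$ which is hyperbolic, that is, invertible and without
eigenvalues of modulus one. Counted with multiplicity, $a^+(\la)$ and
$a^-(\la)$ have equally many eigenvalues in the unit disk.

\item[$(A3)$] At some parameter value, which we take to be $1\in S^1$, neither
$x_{n+1}=f_n(1,x_n)$ nor $x_{n+1}=a_n(1)x_n$ has a nonzero solution in $\lc$.

\item[$(A4)$] For each $\la$, $f_n(\la,\cdot)$ converges as $n\to\pm\infty$ to
a map $f^\infty_\pm(\la,\cdot)$, uniformly on bounded sets. Neither of the
equations $x_{n+1}=f^\infty_\pm(\la,x_n)$ has a nonzero solution in $\lc$.
\end{enumerate}

In \cite{PS} the equations in $(A3)$ and $(A4)$ are said to have only the
trivial solution. We ask this only of solutions in $\lc$, which is the weakest
reading.

Let $\R^d=E^s(\la,\pm\infty)\oplus E^u(\la,\pm\infty)$ be the spectral
splitting of $a=a^\pm(\la)$ given by the eigenvalues inside and outside the
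unit circle. The sequence $(a^n\zeta)_{n\ge0}$ is square summable exactly when
$\zeta\in E^s$, and $(a^n\zeta)_{n\le0}$ is square summable exactly when
$\zeta\in E^u$. The projectors $P^s_\pm(\la)$ and $P^u_\pm(\la)$ of the
splitting are continuous in $\la$. Their images therefore form vector bundles
$E^s(\pm\infty)$ and $E^u(\pm\infty)$ over $S^1$.

Put $q(t)=e^{2\pi it}$. A vector bundle $E$ of rank $k$ over $S^1$ admits a
continuous family of isomorphisms $\Phi_t\colon\R^k\to E_{q(t)}$,
$t\in[0,1]$, called a \emph{frame}. The sign
\[
w_1(E)=\sign\det(\Phi_0^{-1}\Phi_1)\in\{1,-1\}
\]
does not depend on the frame. It equals $1$ for a trivial bundle, and taking
direct sums of frames shows that $w_1(E\oplus F)=w_1(E)w_1(F)$.

Let $(\lc)^+=\lc\cup\{\infty\}$, where the complements of closed bounded sets
form a base of neighborhoods of $\infty$. Put
$\cT_\infty=S^1\times\{\infty\}$ and $\cS_0=\cS\setminus\cT_0$. The sets $B_0$
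and $B_\infty$ of \emph{bifurcation points} from zero and from infinity
consist of those $\la$ for which $(\la,\oo)$, respectively $(\la,\infty)$,
lies in the closure of $\cS_0$ in $S^1\times(\lc)^+$.

\begin{theorem}[Pejsachowicz and Skiba \cite{PS}]\label{main}
Assume $(A1)$--$(A4)$ and
\begin{equation}\label{twist}
w_1(E^s(+\infty))\ne w_1(E^s(-\infty)).
\end{equation}
Then:
\begin{itemize}
\item[{\rm[i]}] The component $\cC_0$ of $\cS$ containing $\cT_0$ is
unbounded, and the sets $B_0$ and $B_\infty$ are nonempty.
\item[{\rm[ii]}] There is a connected, relatively closed subset $\cC$ of
$\cS_0$ whose closure in $S^1\times(\lc)^+$ meets both $\cT_0$ and
$\cT_\infty$.
\end{itemize}
\end{theorem}

The proof takes place on the bundle
\[
V=E^u(-\infty)\oplus E^s(+\infty),
\]
a closed subset of $S^1\times\R^d\times\R^d$. By $(A2)$ its rank is $d$. Since
$E^s(-\infty)\oplus E^u(-\infty)$ is trivial, its two summands have the same
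$w_1$. Hence \eqref{twist} is equivalent to
\begin{equation}\label{nonor}
w_1(V)=-1.
\end{equation}

\section{Trajectories with one jump}

In this section we assume $(A1)$ and $(A2)$. Define operators on $\lc$ by
$L^\pm_\la\xx=(x_{n+1}-a^\pm(\la)x_n)$. The Fourier transform
$\xx\mapsto\sum x_nz^{-n}$, $|z|=1$, turns $L^\pm_\la$ into multiplication by
the invertible matrix $z-a^\pm(\la)$. So $L^\pm_\la$ is invertible, its
inverse is continuous in $\la$, and
\[
\|(L^\pm_\la)^{-1}\|\le
\kappa:=\max_{\pm,\ \mu\in S^1,\ |z|=1}|(z-a^\pm(\mu))^{-1}|.
\]
By $(A1)$ and $(A2)$ we can fix $\delta>0$ and $m_0\ge1$ such that
\begin{equation}\label{small}
|D_xf_n(\la,x)-a^\pm(\la)|\le\frac1{2\kappa}
\qquad\text{for }\pm n\ge m_0,\ |x|\le\delta,\ \la\in S^1.
\end{equation}
The sets
\[
U_m=\Big\{(\la,\xx)\in S^1\times\lc\ \Big|\ \sup_{|n|\ge m}|x_n|<\delta\Big\},
\qquad m\ge m_0,
\]
are open, increase with $m$, and cover $S^1\times\lc$.

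Fix any $m\ge m_0$. Let $\rho$ be the nearest point projection of $\R^d$ onto
the ball $\{|x|\le\delta\}$. For $\pm n\ge m$ put
\[
r_n(\la,x)=f_n(\la,\rho(x))-a^\pm(\la)\rho(x),\qquad
g_n(\la,x)=a^\pm(\la)x+r_n(\la,x),
\]
and for $|n|<m$ put $g_n=f_n$. Since $\rho$ is $1$-Lipschitz, \eqref{small}
shows that $r_n(\la,\cdot)$ is $1/(2\kappa)$-Lipschitz on $\R^d$. Let
$\widetilde\cS\subset S^1\times\lc$ be the solution set of
\begin{equation}\label{cut}
x_{n+1}=g_n(\la,x_n).
\end{equation}
As $g_n=f_n$ whenever $|x|\le\delta$ or $|n|<m$, we have
\begin{equation}\label{agree}
\cS\cap U_m=\widetilde\cS\cap U_m.
\end{equation}

Now we omit one equation, and set
\[
\cM=\{(\la,\xx)\in S^1\times\lc\mid
\text{\eqref{cut} holds for all }n\ne m-1\}.
\]

\begin{proposition}\label{param}
The map
\[
\pi\colon\cM\to V,\qquad
\pi(\la,\xx)=\big(\la,\,P^u_-(\la)x_{-m},\,P^s_+(\la)x_m\big),
\]
is a homeomorphism. Write $\pi^{-1}(\la,v)=(\la,X(\la,v))$. Then
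$X(\la,0)=\oo$, and $X(\la,\cdot)\colon V_\la\to\lc$ is differentiable at $0$.
\end{proposition}

\begin{proof}
\emph{Step 1: two equations on the whole line.}
Let $R^+_\la(\yy)$ have entries $r_n(\la,y_n)$ for $n\ge m$ and $0$ otherwise.
Let $R^-_\la(\yy)$ have entries $r_n(\la,y_n)$ for $n<-m$ and $0$ otherwise.
The maps $R^\pm_\la\colon\lc\to\lc$ vanish at $\oo$ and are
$1/(2\kappa)$-Lipschitz. For fixed $\yy$ they are continuous in $\la$, by
dominated convergence. Thus $\yy\mapsto(L^\pm_\la)^{-1}(R^\pm_\la(\yy)+\hh)$ is
a contraction with constant $1/2$ depending continuously on
$(\la,\hh)\in S^1\times\lc$. It follows that
\begin{equation}\label{line}
L^\pm_\la\yy-R^\pm_\la(\yy)=\hh
\end{equation}
has a unique solution $\yy=Y^\pm(\la,\hh)$ in $\lc$, that $Y^\pm$ is
continuous, and that $\|\yy\|\le2\kappa\|\hh\|$.

By $(A1)$, $r_n(\la,x)=(a_n(\la)-a^\pm(\la))x+o(|x|)$ uniformly in $n$. So
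$R^\pm_\la$ is differentiable at $\oo$, with derivative of norm at most
$1/(2\kappa)$, and $T=L^\pm_\la-DR^\pm_\la(\oo)$ is invertible. From
\eqref{line} we get $T\yy=\hh+o(\|\yy\|)=\hh+o(\|\hh\|)$. Hence
$Y^\pm(\la,\cdot)$ is differentiable at $\oo$.

\emph{Step 2: half-trajectories.}
Let $v=(\eta,\xi)\in V_\la$. Write $[\zeta]_k$ for the sequence with entry
$\zeta$ at the index $k$ and $0$ elsewhere. With the sign $+$ and
$\hh=[\xi]_{m-1}$, equation \eqref{line} says that
\[
y_{n+1}=g_n(\la,y_n)\quad(n\ge m),\qquad
y_n=a^+(\la)^{n-m}(y_m-\xi)\quad(n<m).
\]
The second formula gives a square summable sequence exactly when
$y_m-\xi\in E^u(\la,+\infty)$, that is, when $P^s_+(\la)y_m=\xi$. By Step 1,
there is therefore exactly one square summable solution $(x_n)_{n\ge m}$ of
\eqref{cut} with $P^s_+(\la)x_m=\xi$, namely the restriction of
$Y^+(\la,[\xi]_{m-1})$.

With the sign $-$ and $\hh=[-a^-(\la)\eta]_{-m}$, equation \eqref{line} says
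that
\[
y_{n+1}=g_n(\la,y_n)\quad(n<-m),\qquad
y_n=a^-(\la)^{n+m}(y_{-m}-\eta)\quad(n>-m).
\]
Here the second formula gives a square summable sequence exactly when
$P^u_-(\la)y_{-m}=\eta$. So there is exactly one square summable solution
$(x_n)_{n\le-m}$ of \eqref{cut} with $P^u_-(\la)x_{-m}=\eta$, namely the
restriction of $Y^-(\la,[-a^-(\la)\eta]_{-m})$.

\emph{Step 3: assembly.}
A point of $\cM$ consists of a square summable solution $(x_n)_{n\le-m}$, its
forward iterates $x_{-m+1},\dots,x_{m-1}$, and an unrelated square summable
solution $(x_n)_{n\ge m}$. By Step 2 the continuous map $\pi$ is thus
bijective, and $X(\la,0)=\oo$. The two tails of $X$ are continuous in
$(\la,v)$ and differentiable in $v$ at $0$ by Step 1. So are the finitely many
entries between them, because each $g_n$ is continuous and equals $f_n$ near
$x=0$.
\end{proof}

The omitted equation defines the continuous \emph{jump map}
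\[
\varphi\colon V\to\R^d,\qquad
\varphi(\la,v)=X_m(\la,v)-g_{m-1}\big(\la,X_{m-1}(\la,v)\big).
\]

\begin{corollary}\label{jump}
The map $\pi$ takes $\widetilde\cS$ homeomorphically onto $\varphi^{-1}(0)$.
If $(A3)$ holds, then $J=D_v\varphi(1,0)\colon V_1\to\R^d$ is an isomorphism.
\end{corollary}

\begin{proof}
The first assertion follows from the definition of $\varphi$. For the second,
let $v\in V_1$ and $\yy=D_vX(1,0)v\in\lc$. Differentiating the identities
which define $X$ and $\varphi$, we obtain $y_{n+1}=a_n(1)y_n$ for $n\ne m-1$,
and
\[
Jv=y_m-a_{m-1}(1)y_{m-1},\qquad v=\big(P^u_-(1)y_{-m},\,P^s_+(1)y_m\big).
\]
If $Jv=0$, then $\yy=\oo$ by $(A3)$, and so $v=0$. Since $\dim V_1=d$, the map
$J$ is an isomorphism.
\end{proof}

\section{Compactness}

This is the only place where $(A4)$ is used.

\begin{proposition}\label{compact}
Under $(A1)$, $(A2)$ and $(A4)$, the set
$\cS^R=\{(\la,\xx)\in\cS\mid\|\xx\|\le R\}$ is compact for every $R>0$.
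\end{proposition}

\begin{proof}
It suffices to show that $\cS^R\subset U_m$ for some $m\ge m_0$. Indeed,
$\cS^R$ is then a closed subset of the corresponding $\cM$, by \eqref{agree}.
Its homeomorphic image $\pi(\cS^R)$ is closed and bounded in
$S^1\times\R^{2d}$, and hence compact.

Suppose there is no such $m$. Then there are $(\la_k,\xx^k)\in\cS^R$ and
integers $n_k$ with $|n_k|\to\infty$ and $|x^k_{n_k}|\ge\delta$. Passing to a
diagonal subsequence, we may assume that $n_k\to\pm\infty$ for one choice of
sign, that $\la_k\to\la$, and that $x^k_{n+n_k}\to y_n$ for every $n\in\Z$.
Then $|y_0|\ge\delta$, and $\|\yy\|\le R$ by Fatou's lemma.

The maps $f_n$ have a common Lipschitz constant on $S^1\times\{|x|\le R\}$. To
see this, note that $D_\la f_n(\la,0)=0$, while $D_xf_n(\la,0)$ is uniformly
bounded by $(A2)$. By $(A1)$, every point of the ball can be reached from $0$
in a fixed number of steps, each of which changes these derivatives by at most
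$1$ for all $n$ and $\la$. Both derivatives are thus uniformly bounded.
Consequently
\[
y_{n+1}=\lim_{k\to\infty}f_{n+n_k}(\la_k,x^k_{n+n_k})
=\lim_{k\to\infty}f_{n+n_k}(\la,y_n)=f^\infty_\pm(\la,y_n)
\]
for all $n\in\Z$, which contradicts $(A4)$.
\end{proof}

\section{Proof of the main theorem}

We use two standard properties of the Brouwer degree \cite{Ll}. Let
$h\colon[0,1]\times\R^d\to\R^d$ be continuous. Let $\Omega$ be a bounded,
relatively open subset of $[0,1]\times\R^d$ with no zeros of $h$ on its
relative boundary. Write $h_t=h(t,\cdot)$ and
$\Omega_t=\{u\mid(t,u)\in\Omega\}$. First, $\deg(h_t,\Omega_t,0)$ does not
depend on $t$. Second, if $0$ is the only zero of $h_t$ in $\Omega_t$ and
$h_t$ has an invertible derivative at that point, then
$\deg(h_t,\Omega_t,0)=\sign\det Dh_t(0)$.

\begin{proposition}\label{degree}
Under $(A1)$--$(A3)$ and \eqref{twist}, no compact, relatively open subset of
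$\cS$ contains $\cT_0$.
\end{proposition}

\begin{proof}
Suppose that $K$ is such a set. Being compact, it lies in some $U_m$, and we
apply Section 3 with this $m$. By \eqref{agree}, $K$ is open in
$\widetilde\cS$. So $\pi(K)$ is compact and open in $\varphi^{-1}(0)$. Choose
a frame $\Phi_t$ of $V$ and put
\[
h(t,u)=\varphi(q(t),\Phi_tu),\qquad
K'=\{(t,u)\in[0,1]\times\R^d\mid(q(t),\Phi_tu)\in\pi(K)\}.
\]
Then $K'$ is compact and $h^{-1}(0)\setminus K'$ is closed. Hence $K'$ has a
bounded open neighborhood $\Omega$ in $[0,1]\times\R^d$ whose closure contains
no other zeros of $h$.

By $(A3)$, the only point of $K$ over $\la=1$ is $(1,\oo)$. So for $t=0,1$ the
only zero of $h_t$ in $\Omega_t$ is $0$, and $Dh_t(0)=J\Phi_t$ is invertible
by Corollary \ref{jump}. Therefore
\[
\sign\det(J\Phi_0)=\deg(h_0,\Omega_0,0)=\deg(h_1,\Omega_1,0)
=\sign\det(J\Phi_1).
\]
This gives $\det(\Phi_0^{-1}\Phi_1)>0$, contrary to \eqref{nonor}.
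\end{proof}

The passage to a connected set is made, as in \cite{PS}, by a known form of
Whyburn's lemma \cite[Proposition 5]{Al}. We include the usual minimality
argument. Let $A$ and $B$ be disjoint closed subsets of a compact Hausdorff
space $Z$. Say that a closed set $Y\subset Z$ \emph{splits} if it is the union
of disjoint closed sets $P$ and $Q$ with $P\cap B=Q\cap A=\emptyset$.

\begin{lemma}\label{whyburn}
If $Z$ does not split, then there is a connected set
$D\subset Z\setminus(A\cup B)$ whose closure meets both $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose the intersection of a chain of closed sets splits as $P\cup Q$. Choose
disjoint open neighborhoods of $P$ and $Q$ which miss $B$ and $A$
respectively. By compactness their union contains a member of the chain, and
this member splits. So Zorn's lemma gives a minimal closed set $Y$ which does
not split. Put $D=Y\setminus(A\cup B)$.

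If $\overline D$ missed $A$, then $Y\cap A$ and $\overline D\cup(Y\cap B)$
would split $Y$. So $\overline D$ meets $A$, and likewise $B$. Suppose that
$D$ is the disjoint union of nonempty relatively open sets $D_1$ and $D_2$. By
minimality, each closed set $Y\setminus D_i$ splits as $P_i\cup Q_i$. For
$i\ne j$ the set $P_i\cap Q_j$ is empty, since it lies in
$Y\setminus D\subset A\cup B$ and misses both $A$ and $B$. Thus $P_1\cup P_2$
and $Q_1\cup Q_2$ split $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact}, $\cS$ is locally compact. Let
$Z=\cS\cup\{\infty\}$ be its one-point compactification, and take $A=\cT_0$
and $B=\{\infty\}$. In a splitting $Z=P\cup Q$, the set $P$ would be a compact
open subset of $\cS$ containing $\cT_0$, which Proposition \ref{degree}
excludes. Lemma \ref{whyburn} therefore gives a connected set $D\subset\cS_0$
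whose closure in $Z$ contains $\infty$ and a point $(\la_*,\oo)$. In
particular $\la_*\in B_0$.

The set $D$ lies in none of the compact sets $\cS^R$, so it is unbounded.
Since $S^1$ is compact, $D$ accumulates at some point
$(\la^*,\infty)\in\cT_\infty$, and $\la^*\in B_\infty$. The set $D\cup\cT_0$
is connected, so $\cC_0$ contains $D$ and is unbounded. This proves [i]. For
[ii], let $\cC$ be the closure of $D$ in $\cS_0$.
\end{proof}

\section{Example}

We take the asymptotic matrices from the example in \cite{PS} and insert one
nonlinear step. Let $d=2$, $0<\alpha<1<\beta$ and $\la=e^{i\theta}$ with
$0\le\theta\le2\pi$. Let $a(\la)$ be the symmetric matrix with eigenvalue
$\alpha$ on the line spanned by $e_\theta=(\cos\frac\theta2,\sin\frac\theta2)$
and eigenvalue $\beta$ on the orthogonal line. For $x=(u,w)$ put
\[
f_n(\la,x)=
\begin{cases}
a(1)x, & n<0,\\
(u+w^2,w), & n=0,\\
a(\la)x, & n>0.
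\end{cases}
\]
Only three different maps occur, and the limit equations are linear and
hyperbolic, so $(A1)$, $(A2)$ and $(A4)$ hold. Condition \eqref{twist} holds
because $E^s(-\infty)$ is constant and $e_{2\pi}=-e_0$.

We may take $m=1$, and then $g_n=f_n$ for all $n$. In the coordinates
$\eta=(0,w/\beta)$, $\xi=se_\theta$ on $V_\la$, the jump map is
\[
\varphi=\Big(s\cos\frac\theta2-w^2,\ s\sin\frac\theta2-w\Big).
\]
At $\theta=0$ both $\varphi$ and its linearization vanish only at the origin,
which gives $(A3)$. The Jacobian determinant with respect to $(w,s)$ at the
origin is $\cos\frac\theta2$, and it returns with the opposite sign after one
turn. The nontrivial zeros are
\[
w=\cot\frac\theta2,\qquad s=\frac{w}{\sin(\theta/2)},\qquad
\theta\in(0,\pi)\cup(\pi,2\pi).
\]
They form two branches, each of which leaves $\cT_0$ at $\la=-1$ and reaches
$\cT_\infty$ at $\la=1$.

\begin{thebibliography}{99}

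\bibitem{AM} Abbondandolo A., Majer P., On the global stable manifold,
Studia Math., 2006, 177(2), 113--131

\bibitem{Al} Alexander J.C., A primer on connectivity, In: Fixed Point Theory,
Lecture Notes in Math., 886, Springer, Berlin, 1981, 455--483

\bibitem{Ir} Irwin M.C., On the stable manifold theorem,
Bull. London Math. Soc., 1970, 2, 196--198

\bibitem{Lin} Lin X.-B., Using Melnikov's method to solve Silnikov's problems,
Proc. Roy. Soc. Edinburgh Sect. A, 1990, 116, 295--325

\bibitem{Ll} Lloyd N.G., Degree Theory, Cambridge University Press,
Cambridge, 1978

\bibitem{LPS} Longo I.P., P\"otzsche C., Skiba R., Global bifurcation of
homoclinic solutions, arXiv:2409.03851

\bibitem{PR} Pejsachowicz J., Rabier P.J., Degree theory for $C^1$ Fredholm
mappings of index $0$, J. Anal. Math., 1998, 76, 289--319

\bibitem{PS-local} Pejsachowicz J., Skiba R., Topology and homoclinic
trajectories of discrete dynamical systems, arXiv:1111.1402

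\bibitem{PS} Pejsachowicz J., Skiba R., Global bifurcation of homoclinic
trajectories of discrete dynamical systems, Cent. Eur. J. Math., 2012, 10(6),
2088--2109

\bibitem{PoS} P\"otzsche C., Skiba R., Global continuation of homoclinic
solutions, Z. Anal. Anwend., 2018, 37, 159--187

\bibitem{PoS-Evans} P\"otzsche C., Skiba R., Evans function, parity and
nonautonomous bifurcations, arXiv:2503.07221

\bibitem{Ra} Rabinowitz P.H., Some global results for nonlinear eigenvalue
problems, J. Funct. Anal., 1971, 7, 487--513

\bibitem{SS} Secchi S., Stuart C.A., Global bifurcation of homoclinic
solutions of Hamiltonian systems, Discrete Contin. Dyn. Syst., 2003, 9(6),
1493--1518

\bibitem{SSW} Skiba R., Strzelecki D., Waterstraat N., An index theorem in
relative $K$-theory for first-order systems, arXiv:2603.20523

\bibitem{SW} Skiba R., Waterstraat N., The index bundle and multiparameter
bifurcation for discrete dynamical systems, arXiv:1612.05837

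\end{thebibliography}
\end{document}
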